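\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\FNP}{\mathrm{FNP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}

\title{Compound Sequential Change-point Detection\\ without a Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $K$ parallel data streams has its own change point, and a stream that is declared to have changed is switched off for good. One wants to keep as many streams as possible while the fraction of post-change streams among those kept stays below $\alpha$. Optimal procedures are known when the change points are i.i.d.\ from a known prior. We solve the problem with no prior. A single procedure bounds the realized fraction at all times, with a prescribed probability, for every configuration of change points. As long as a fixed share of the streams is unchanged, it keeps at each time $t$ at most $O(\sqrt{K\log(t+1)})$ fewer streams than any competitor that respects the same bound and knows all the change points up to their labels. This order is minimax in $K$ and $t$ jointly. We also treat an unknown post-change distribution. The regret is then $O(\sqrt{K\log(Kt)})$ for an unknown normal mean, and we characterize the compact nonparametric classes for which it can be $o(K)$.
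\end{abstract}

\section{Introduction}

The theory of sequential change-point detection began with one data stream (Page, 1954). It developed in a Bayesian form (Shiryaev, 1963) and in a form that needs no prior (Lorden, 1971). Much of the later work on many streams concerns a single change that they share (Mei, 2010; Xie and Siegmund, 2013; Chan, 2017). Halme and Koivunen (2026) give a recent review.

This paper concerns the compound problem of Chen and Li (2023), in which every stream changes at its own time and detected streams are removed. The aim is to keep many streams in use while holding the false non-discovery proportion (FNP), the fraction of active streams that have already changed, below a level $\alpha$. Their main example is an item pool for educational testing, where an item changes when it is leaked. They proved that if the change points are i.i.d.\ with a known geometric prior, then a myopic rule maximizes expected stream utilization at all times among rules that control the posterior mean of the FNP. Lu, Chen and Li (2022) extended this to other known i.i.d.\ priors and other performance measures.

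In applications the prior is rarely known, and changes may come in waves that no i.i.d.\ model describes. Both papers leave open the cases of an unknown prior, dependent change points and an unknown post-change distribution, and the second asks for a non-Bayesian formulation. Chen, Lee and Li (2022) preserve error control by inserting worst-case parameters, without aiming at the performance of the oracle. A different line of work controls false discoveries, with a prior (Chen, Zhang and Poor, 2020) or without one (Dandapanthula and Ramdas, 2025). To our knowledge, no prior-free optimality theory exists for control of the FNP. We give one, in the spirit of the compound decision theory of Robbins (1951). It has three parts.

First, we treat the change points as arbitrary unknown constants, so that every form of dependence is covered. We construct a procedure that keeps the \emph{realized} FNP below $\alpha$ at all times with probability $1-\delta$. We compare it with competitors that are told the whole list of change points, future ones included, but not which stream has which. While a fixed share of the streams is unchanged, no such competitor can keep more than $O(\sqrt{K\log(t+1)})$ additional streams at time $t$ without breaking the FNP bound (Theorems~\ref{thm:upper} and~\ref{thm:oracle}). These results are non-asymptotic.

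Second, we show that this order cannot be improved (Theorem~\ref{thm:lower}). Thus ignorance of the change points has a vanishing cost per stream exactly when $\log t=o(K)$.

Third, we allow the post-change distribution to be unknown, within a parametric or nonparametric class (Theorem~\ref{thm:unknown}). For compact classes we find a necessary and sufficient condition for a vanishing cost.

The setting differs from classical compound decision problems in two ways. Decisions censor the data from which the prior has to be learned. The parameter, a distribution over time, also has a dimension that grows with $t$ and may be far larger than $K$. Some of our tools are nevertheless classical. Letting each component learn from earlier ones goes back to Samuel (1963) and Van Ryzin (1966), and optimism under uncertainty to Lai and Robbins (1985). For static problems, separable and permutation invariant oracles were compared by Hannan and Robbins (1955), Greenshtein and Ritov (2009), and Liang and Han (2025). Theorem~\ref{thm:oracle} is a comparison of this kind for a constrained stopping problem, with a constant that does not depend on the horizon.

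\section{Compound Sequential Detection without a Prior}

\subsection{Change-point Model for Parallel Streams}

There are $K\ge2$ streams. Stream $k$ has an unknown change point $\tau_k\in\{0,1,\dots\}\cup\{\infty\}$. The observations $X_{k,t}$, $t\ge1$, are independent, with density $p$ if $t\le\tau_k$ and density $q$ if $t>\tau_k$. We assume that the two distributions differ and that $q\ll p$, and write $L=q/p$. Both densities are known until Section~\ref{sec:unknown}. Nothing is assumed about $\tau=(\tau_1,\dots,\tau_K)$. By conditioning, statements that hold for every $\tau$ also hold under every joint prior.

A \emph{survival function} is a nonincreasing sequence $H=(H_t)_{t\ge0}$ in $[0,1]$ with $H_0=1$. We write $g_t=H_t-H_{t+1}$. Unless stated otherwise, $H$ is the empirical survival function
\[
H_t=K^{-1}\,|\{k:\tau_k\ge t\}|.
\]
Knowing $H$ is the same as knowing $\tau$ up to a permutation.

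\subsection{False Non-discovery Proportion}

A \emph{procedure} is a sequence of active sets $\{1,\dots,K\}=S_1\supset S_2\supset\cdots$. The set $S_{t+1}$ is determined by $\{X_{k,s}:k\in S_s,\ s\le t\}$ and an independent random seed. Let
\[
N_t=|\{k\in S_{t+1}:\tau_k\ge t\}|,\quad B_t=|\{k\in S_{t+1}:\tau_k<t\}|,\quad
\FNP_{t+1}=\frac{B_t}{|S_{t+1}|\vee1},
\]
and $\FNP_1=0$. Fix $\alpha,\delta\in(0,1)$. We write $\mathcal T_{\alpha,\delta}$ for the class of procedures such that
\[
\PP_\tau(\FNP_t\le\alpha\text{ for all }t)\ge1-\delta\qquad\text{for every }\tau.
\]
This is a time-uniform version of exceedance control in multiple testing (Genovese and Wasserman, 2004).

\subsection{Stream Utilization and Optimality Criteria}

Chen and Li (2023) measure performance by the stream utilization $\mathrm U_t=\sum_{s\le t}|S_s|$. We study each term $|S_{t+1}|$, and also the number $N_t$ of pre-change streams kept.

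The benchmark comes from a one-stream problem. A \emph{rule} is a possibly randomized stopping time $T\in\{1,2,\dots,\infty\}$ for one stream $X_1,X_2,\dots$. Let $P_r$ be the law of a stream with change point $r$, and $E_r$ its expectation. Define
\begin{gather*}
a_t(T)=P_\infty(T>t),\qquad b_t(T,H)=\sum_{r<t}g_rP_r(T>t),\qquad u_t=b_t+H_ta_t,\\
D_t(T,H)=b_t-\alpha u_t=(1-\alpha)b_t-\alpha H_ta_t=(1-\alpha)u_t-H_ta_t .
\end{gather*}
If $T$ is applied to every stream, then $Ku_t$, $KH_ta_t$ and $Kb_t$ are the means of $|S_{t+1}|$, $N_t$ and $B_t$. So $D_t\le0$ is the FNP constraint in the mean. Put
\[
v_t^*(H)=\sup\{H_ta_t(T):D_s(T,H)\le0,\ 1\le s\le t\},\qquad
u_t^*(H)=\min\Big\{1,\frac{v^*_t(H)}{1-\alpha}\Big\}.
\]
Every rule in this supremum has $u_t\le u_t^*$. Theorem~\ref{thm:oracle} will show that, up to $O(\sqrt K)$, the numbers $Kv_t^*$ and $Ku_t^*$ also bound procedures that know $H$ and combine the streams in any way.

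\begin{definition}[Minimax regret]
For $\rho>0$, let $\mathcal R_{K,t}(\rho)$ be the infimum of all $x\ge0$ for which some procedure in $\mathcal T_{\alpha,\delta}$ satisfies
\[
\PP_\tau\big(|S_{t+1}|\ge Ku_t^*(H)-x\big)\ge1-\delta\qquad\text{for every $\tau$ with }H_t\ge\rho .
\]
\end{definition}

\section{Proposed Method}

\subsection{One-step Update Rule}

Given a survival function $H$, define the Shiryaev-type statistic
\begin{equation}\label{eq:R}
R_0=0,\qquad R_t=(R_{t-1}+g_{t-1})L(X_t)=\sum_{r<t}g_rL_{r,t},\qquad L_{r,t}=\prod_{i=r+1}^tL(X_i).
\end{equation}
A change of measure gives $b_t(T,H)=E_\infty[R_t;T>t]$ for every rule. The following step extends a rule from time $t-1$ to time $t$. It uses only $H_0,\dots,H_t$.

\begin{algo}[One-step update rule]\label{alg:one}
\emph{Input:} a rule $T$ defined through time $t-1$, the values $H_0,\dots,H_t$, a level $\ell_t\in\mathbb R$ and a cap $c_t\ge0$.
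\begin{enumerate}
\item Let $F(y)=P_\infty(T>t-1,\ R_t\le y)$, with quantile function $F^{-1}$. Put $\Phi(x)=\int_0^xF^{-1}(z)\,dz$ for $0\le x\le a_{t-1}(T)$.
\item Find the largest $x\in[0,\min\{a_{t-1}(T),c_t\}]$ with $(1-\alpha)\Phi(x)-\alpha H_tx\le\ell_t$. If there is none, report \emph{failure} and take $x=0$.
\item Keep the stream if $R_t$ is below a threshold, randomizing at ties, so that $a_t(T)=x$. If $x=a_{t-1}(T)$, take the threshold to be $\infty$.
\end{enumerate}
\end{algo}

Then $b_t(T,H)=\Phi(x)$, and so $D_t(T,H)\le\ell_t$ unless the step fails. The result of iterating the step is called the \emph{greedy rule for $(H,\ell,c)$}.

\subsection{Proposed Compound Detection Procedure}

Let $A_0=\{p>q\}$, and let $d=\int_{A_0}(p-q)>0$ be the total variation distance. The function
\[
\psi=\Big(\ind_{A_0}-\int_{A_0}q\Big)\Big/d
\]
has mean $1$ under $p$ and mean $0$ under $q$, so it can be used to count pre-change streams.

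We divide the streams into blocks of doubling size, and each block learns $H$ from the one before it. Let $J=\lfloor\log_2K\rfloor$ and $K_j=\lfloor K2^{j-J}\rfloor-\lfloor K2^{j-1-J}\rfloor$ for $0\le j\le J$. Then $K_0=1$, $\sum_jK_j=K$ and $K2^{j-J-2}\le K_j\le K2^{j-J}$. Define
\begin{gather*}
\eps_{j,t}=\gamma_t+\sqrt{\frac{\log\{2^{J-j+4}\,t(t+1)/\delta\}}{2K_j}},\qquad
e_{j,t}=\frac{2\eps_{j-1,t}}d,\qquad \xi_{j,t}=\frac{4e_{j,t}}{1-\alpha},\\
\eta_t=\frac1{K-1}\Big\{1+\sum_{j=1}^JK_j(2\xi_{j,t}+4\eps_{j,t})\Big\}.
\end{gather*}
Here $\gamma_t\ge0$ is a nondecreasing allowance for model error. It is zero except in Section~\ref{sec:unknown}. All these quantities are nondecreasing in $t$, and summing over $j$ gives
\begin{equation}\label{eq:eta}
\eta_t\le\frac{C}{d(1-\alpha)}\Big(\gamma_t+\sqrt{\log\{(t+1)/\delta\}/K}\Big)
\end{equation}
with an absolute constant $C$.

\begin{algo}[Proposed procedure]\label{alg:main}
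Partition the streams uniformly at random into blocks $I_0,\dots,I_J$ of sizes $K_0,\dots,K_J$. The streams of block $j$ follow a common rule $T^{(j)}$, with independent randomization. Write $a_t^{(j)}=a_t(T^{(j)})$. Let $T^{(0)}=\infty$ and $\hat H_0^{(j)}=1$. At each time $t=1,2,\dots$, do the following for $j=1,\dots,J$.
\begin{enumerate}
\item Compute $Y_{j-1,t}=K_{j-1}^{-1}\sum_{k\in I_{j-1}\cap S_t}\psi(X_{k,t})$ and
\[
\hat H_t^{(j)}=\min\Big\{\hat H^{(j)}_{t-1},\ (Y_{j-1,t}+e_{j,t})^+\big/a^{(j-1)}_{t-1}\Big\},
\]
where a ratio with denominator zero is $\infty$.
\item Extend $T^{(j)}$ by Algorithm~\ref{alg:one}, with survival function $\hat H^{(j)}$, level $\xi_{j,t}-\eta_t$ and cap $a_{t-1}^{(j-1)}/(1-\alpha)$. These inputs are treated as constants when probabilities under $P_\infty$ are computed.
\end{enumerate}
If some block fails, deactivate all streams. Otherwise $S_{t+1}$ consists of the active streams kept by their rules.
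\end{algo}

The level $\xi_{j,t}-\eta_t$ is optimistic for the small blocks. They keep enough streams to inform the next block, and the large blocks make up for their excess. The computation tracks one statistic per stream and one distribution on the line per block.

The next result needs no regularity condition on $p$ and $q$.

\begin{proposition}\label{prop:main}
For every $\tau$, with probability at least $1-\delta$, Algorithm~\ref{alg:main} has both of the following properties.
\begin{enumerate}
\item[(i)] $\FNP_t\le\alpha$ for all $t$.
\item[(ii)] For every $t$ and every rule $T'$ with $D_s(T',H)\le-\eta_s$ for $1\le s\le t$,
\[
N_t\ge KH_ta_t(T')-K\eta_t,\qquad
|S_{t+1}|\ge K\min\Big\{1,\frac{H_ta_t(T')}{1-\alpha}\Big\}-\frac{2K\eta_t}{1-\alpha}.
\]
\end{enumerate}
This remains true if the streams are independent and, for all $k$ and $t$, the law of $(X_{k,1},\dots,X_{k,t})$ is only within total variation distance $\gamma_t$ of its law under $P_{\tau_k}$.
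\end{proposition}

\section{Theoretical Results}

\subsection{Optimality Results}

To remove the margin $\eta_s$ in Proposition~\ref{prop:main}, we assume that one observation can give strong evidence against a change.
\begin{itemize}
\item[A1.] For every $x>0$, the event $\{L\le x\}$ has positive probability under $p$.
\end{itemize}
This holds for a normal mean shift. It is weaker than Assumption A1 of Chen and Li (2023). In this section $C$ depends only on $(p,q,\alpha,\rho)$, unless stated otherwise.

\begin{theorem}\label{thm:upper}
Assume A1. For every $K\ge2$ and every $\tau$, with probability at least $1-\delta$, Algorithm~\ref{alg:main} has $\FNP_t\le\alpha$ for all $t$, and
\begin{align*}
|S_{t+1}|&\ge Ku^*_t(H)-C\sqrt{K\log\{(t+1)/\delta\}},\\
N_t&\ge Kv^*_t(H)-C\sqrt{K\log\{(t+1)/\delta\}}
\end{align*}
simultaneously for all $t\ge1$ and all $\rho\in(0,H_t]$.
\end{theorem}

The next theorem shows that the benchmark cannot be beaten. The competitor knows the exact number of changes at each time. Given this knowledge the streams are dependent, and the competitor is free to exploit the dependence.

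\begin{theorem}\label{thm:oracle}
Assume A1. Let $\tau$ be a uniformly random permutation of a fixed vector with $H_t\ge\rho$. Let $\mathbf A$ be any procedure. It may depend on $H$ and $t$, and may continue to observe deactivated streams. Let $\mathcal E_t$ be the event that $\FNP^{\mathbf A}_{s+1}\le\alpha$ for $1\le s\le t$. Then
\[
\E\Big[\big(|S^{\mathbf A}_{t+1}|-Ku_t^*(H)\big)^++\big(N_t^{\mathbf A}-Kv_t^*(H)\big)^+;\ \mathcal E_t\Big]\le C\sqrt K .
\]
\end{theorem}

Conditioning on $H$ and using Markov's inequality gives a direct comparison.

\begin{corollary}
Assume A1. Suppose that $\tau$ has any exchangeable law and $\mathbf A$ is any procedure, or that $\tau$ is fixed and $\mathbf A$ treats the stream labels symmetrically. In both cases $\mathbf A$ may know $H$. For every $t$, with probability at least $1-2\delta$, if $H_t\ge\rho$ and $\mathcal E_t$ occurs, then
\[
\max\big\{|S_{t+1}^{\mathbf A}|-|S_{t+1}|,\ N_t^{\mathbf A}-N_t\big\}\le C\sqrt{K\log(t+1)} .
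\]
Here $S_{t+1}$ and $N_t$ refer to Algorithm~\ref{alg:main}, and $C$ also depends on $\delta$.
\end{corollary}

The procedure also matches the Bayesian optimum of Chen and Li (2023), without knowing the prior or that there is one.

\begin{corollary}\label{cor:bayes}
Assume A1. Let the $\tau_k$ be i.i.d.\ from any prior with $\PP(\tau_1\ge t)\ge\rho$. Let $\mathbf A$ be any procedure for which the posterior mean of $\FNP_{s+1}$ at time $s$ is at most $\alpha$ for all $s$. Then Algorithm~\ref{alg:main} with $\delta=1/K$ satisfies
\[
\E\,\mathrm U_t\ge\E\,\mathrm U_t^{\mathbf A}-Ct\sqrt{K\log(Kt)} .
\]
\end{corollary}

\subsection{Minimax Theory}

\begin{theorem}\label{thm:lower}
Assume $\E_pL^2<\infty$. Let $\lfloor\alpha K\rfloor$ streams change at time $0$ and let the others never change, so that keeping every stream forever respects the FNP bound. For each $\epsilon\in(0,1)$ there are $c>0$ and $K^\circ$, depending only on $(p,q,\alpha,\epsilon)$, such that every procedure in $\mathcal T_{\alpha,\delta}$ satisfies
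\[
\PP_\tau\Big(|S_{t+1}|\le K-c\min\big\{K,\sqrt{K\log(t+1)}\big\}\Big)\ge1-\delta-\epsilon
\]
for all $K\ge K^\circ$ and $t\ge1$.
\end{theorem}

This configuration has $u_t^*=1$ and $H_t\ge1-\alpha$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore determine the minimax regret.

\begin{corollary}
Assume A1, $\E_pL^2<\infty$, $\delta<1/2$ and $\rho\le1-\alpha$. For all large $K$, uniformly in $t\ge1$,
\[
\mathcal R_{K,t}(\rho)\asymp\min\big\{K,\sqrt{K\log(t+1)}\big\}.
\]
Algorithm~\ref{alg:main} attains this order for all $t$ and $\rho$ at once.
\end{corollary}

If $H_t<\rho$, the benchmark $Ku_t^*$ is itself less than $\rho K/(1-\alpha)$. Letting $\rho$ decrease, we see that with no restriction on $\tau$ the minimax regret is $o(K)$ if and only if $\log t=o(K)$.

\section{Additional Theoretical Results}\label{sec:unknown}

Now let $q$ be an unknown member of a class $\mathcal Q$ of densities dominated by $p$. Let $h$ be the Hellinger distance, $h^2(q,q')=\int(\sqrt q-\sqrt{q'})^2$. The data at one time resemble a sample from $p+w(q-p)$ with $w$ unknown. We therefore require that the direction of $q-p$ determine $q$.
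\begin{itemize}
\item[A2.] There is a measurable map $\phi$ into the unit ball of a separable Hilbert space with $\E_p\phi=0$ and $\|\E_q\phi\|\ge c_0>0$ on $\mathcal Q$. With $\mathbf e(q)=\E_q\phi/\|\E_q\phi\|$, there is a nondecreasing function $\omega$ such that $h(q,q')\le\omega(\|\mathbf e(q)-\mathbf e(q')\|)$ on $\mathcal Q$.
\end{itemize}

\begin{theorem}\label{thm:unknown}
Assume A2. For a constant $C_1=C_1(\alpha,\delta,c_0)$, put
\[
h_K=\min\{1,\ K^{-1/2}+\omega(C_1K^{-1/2})\},\qquad r_{K,t}=h_K\sqrt{\log\{(t+1)/h_K\}}.
\]
There is a procedure, depending on neither $q$ nor $\tau$, such that for every $q\in\mathcal Q$ and every $\tau$ the following holds with probability at least $1-\delta$. First, $\FNP_t\le\alpha$ for all $t$. Second, if $(p,q)$ satisfies A1, then for all $t\ge1$ and $\rho\in(0,H_t]$,
\[
|S_{t+1}|\ge Ku_t^*(H)-CKr_{K,t},\qquad N_t\ge Kv_t^*(H)-CKr_{K,t}.
\]
The benchmarks are computed with the true $q$, and $C$ depends only on $(p,q,\alpha,\delta,\rho,c_0)$.
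\end{theorem}

\begin{example}[An unknown normal mean]
Let $p=N(0,1)$ and $\mathcal Q=\{N(\mu,1):\mu_0\le|\mu|\le\mu_1\}$, with $\mu_0>0$. Take $\phi(x)$ proportional to $\exp\{ix/\mu_1+1/(2\mu_1^2)\}-1\in\mathbb C$. Then $\E_q\phi$ is proportional to $e^{i\mu/\mu_1}-1$, and $\mathbf e(q)=i\,\mathrm{sign}(\mu)e^{i\mu/(2\mu_1)}$. Since $h\le|\mu-\mu'|/2$, A2 holds with a linear $\omega$. The regret is $O(\sqrt{K\log(Kt)})$. By Theorem~\ref{thm:lower}, this order is optimal once $t$ exceeds any fixed positive power of $K$.
\end{example}

\begin{corollary}\label{cor:np}
Let the sample space be Euclidean and $\delta<1/2$. Let $\mathcal Q$ be compact in $h$, with $p\notin\mathcal Q$ and with A1 holding for each member. The following are equivalent.
\begin{enumerate}
\item[(a)] There are procedures that belong to $\mathcal T_{\alpha,\delta}$ under every $q\in\mathcal Q$ and, for each $q$ and $t$, satisfy $|S_{t+1}|\ge Ku^*_t(H)-o(K)$ with probability at least $1-\delta$, uniformly in $\tau$.
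\item[(b)] No two distinct $q,q'\in\mathcal Q$ satisfy $q'-p=c(q-p)$ with $c>0$.
\end{enumerate}
\end{corollary}

\section{Discussions}

The optimality of a myopic rule, discovered by Chen and Li (2023), has a consequence beyond the Bayesian model. The best decision at time $t$ depends only on changes that have already happened, and these can be counted from the data. This is why an oracle that knows the future can be matched.

Several questions remain. First, our constants come from simple concentration bounds, and we report no numerical study. Algorithm~\ref{alg:main} will be conservative at moderate $K$, and a sharper calibration would be useful. Second, Theorem~\ref{thm:lower} concerns $|S_{t+1}|$. We do not know whether the factor $\sqrt{\log(t+1)}$ is needed for $N_t$. Finally, the streams share a known $p$ and a common $q$, and no new streams are added. Without these features the streams are in general no longer ordered by a single statistic.

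\appendix
\bigskip
\begin{center}{\Large\bf Supplement: Proofs}\end{center}

\section{Notations}

We write $\kappa=\alpha/(1-\alpha)$ and $\beta=\E_p\sqrt L\in(0,1)$, so that $E_\infty\sqrt{L_{r,s}}=\beta^{s-r}$. The statistic \eqref{eq:R} of stream $k$ is $R_{k,t}$. Constants $C$ and $c$ may change from line to line.

We use Hoeffding's (1963) inequality in the following form. An average of $n$ variables with values in an interval of length one deviates from its mean by more than $x$ with probability at most $2e^{-2nx^2}$. The variables may be independent or sampled without replacement.

\section{Proof Sketch}

For a greedy rule, an earlier change makes survival less likely. Summation by parts then shows that its performance is Lipschitz in $H$ for the supremum norm, with a constant free of $t$. Hence estimation errors do not accumulate over time. Optimism ensures that each block outlives the oracle, and the cap ensures that it does not greatly outlive the block that informs it. These facts give Proposition~\ref{prop:main}.

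For Theorem~\ref{thm:oracle}, we attach multipliers $\mu_s$ to the constraints. The streams that are unchanged at time $t$ are i.i.d., so a martingale bounds their total payoff. A two-sample inequality transfers the cost of the post-change streams to them, with an error of order $\mu_s^{1/4}\sqrt K$ at time $s$. A multiplier can be large only shortly after a large share of the streams has changed. This makes the errors summable.

\section{Proof of Proposition~\ref{prop:main}, Theorem~\ref{thm:upper} and Corollary~\ref{cor:bayes}}

\subsection{Supporting lemmas}

The first lemma is a one-stream form of the monotonicity argument of Chen and Li (2023).

\begin{lemma}\label{lem:greedy}
Let $T$ be the greedy rule for $(H,\ell,c)$. Let $T'$ be a rule with $D_s(T',H)\le\ell_s$ and $a_s(T')\le c_s$ for $1\le s\le t$. Then $T$ does not fail through time $t$, and $a_s(T)\ge a_s(T')$ for $s\le t$.
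\end{lemma}

\begin{proof}
We show by induction that
\[
E_\infty[f(R_s);T>s]\ge E_\infty[f(R_s);T'>s]
\]
for all bounded nonincreasing $f\ge0$. This is clear for $s=0$. If $f$ is such a function, so is $y\mapsto\E_pf((y+g_{s-1})L)$. Hence the claim at $s-1$ gives
\[
F(y)=P_\infty(T>s-1,R_s\le y)\ \ge\ P_\infty(T'>s,R_s\le y)=:F'(y).
\]
It follows that $x'=a_s(T')\le a_{s-1}(T)$ and $\Phi(x')\le b_s(T',H)$. So $x'$ is admissible in Step 2 of Algorithm~\ref{alg:one}, and $a_s(T)\ge x'$. The distribution function of $R_s$ on $\{T>s\}$ is $\min\{F,a_s(T)\}\ge F'$. This proves the claim at $s$.
\end{proof}

\begin{lemma}\label{lem:lip}
Let $T$ be a greedy rule for any inputs. Let $H$ and $H'$ be survival functions with $|H_s-H_s'|\le\Delta$ for $s\le t$. Then
\[
|u_t(T,H)-u_t(T,H')|\le\Delta a_t(T),\qquad|D_t(T,H)-D_t(T,H')|\le2\Delta a_t(T).
\]
\end{lemma}

\begin{proof}
Given the randomization, $\ind(T>t)$ is nonincreasing in each $L(X_i)$. The variable $L$ is stochastically larger under $q$ than under $p$. Indeed, $q\ge p$ on $\{L>y\}$ when $y\ge1$, and $q\le p$ on $\{L\le y\}$ when $y<1$. Thus $\pi_r=P_r(T>t)$ is nondecreasing in $r$, with $\pi_t=a_t(T)$. Summation by parts gives
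\[
u_t(T,H)=\pi_0+\sum_{r=1}^tH_r(\pi_r-\pi_{r-1}),
\]
which proves the first bound. The second follows from $D_t=(1-\alpha)u_t-H_ta_t$.
\end{proof}

\begin{lemma}\label{lem:slack}
Assume A1. There is $\zeta=\zeta(p,q,\alpha,\rho)>0$ with the following property. If $H_t\ge\rho$ and $0\le y\le\zeta$, then some rule satisfies $D_s(T,H)\le-y$ for $1\le s\le t$ and $H_ta_t(T)\ge v_t^*(H)-y/\zeta$.
\end{lemma}

\begin{proof}
Let $x=\alpha\rho/4$, and let $\pi>0$ be the probability of $\{L\le x\}$ under $p$. We define a rule together with the numbers $z_s=b_s/a_s$, starting from $z_0=0$. If $z_{s-1}+g_{s-1}\le2x$, keep the stream at time $s$, so that $z_s=z_{s-1}+g_{s-1}$. Otherwise \emph{screen} it, that is, keep it only if $L(X_s)\le x$. Then $z_s\le x(z_{s-1}+g_{s-1})\le x$, because $z_{s-1}\le1-H_{s-1}$ by induction.

Thus $z_s\le2x$ always. Each screening requires mass more than $x$ to have accumulated since the previous one, so there are at most $1/x$ screenings. For $s\le t$ we get
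\[
D_s\le(2x-\alpha\rho)a_s\le-2x\pi^{1/x}=:-\zeta .
\]
By Lemma~\ref{lem:greedy}, the greedy rule $T^*$ for $(H,0,1)$ attains $v_t^*(H)$. Use the screening rule with probability $y/\zeta$ and $T^*$ otherwise.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

We analyze the version of Algorithm~\ref{alg:main} in which a failure stops only the block concerned. The two versions agree until the first failure.

\paragraph{Step 1: concentration.}
Let $H^{(j)}$ be the empirical survival function of block $j$. Let $\bar u_{j,t}$ be the fraction of $I_j$ that lies in $S_{t+1}$, and $\bar v_{j,t}$ the fraction that lies in $S_{t+1}$ and has $\tau_k\ge t$. Consider the inequalities
\begin{gather}
|H^{(j)}_t-H_t|\le\eps_{j,t},\label{eq:part}\\
|Y_{j,t}-H_t^{(j)}a^{(j)}_{t-1}|\le\frac{\eps_{j,t}}d,\quad
|\bar u_{j,t}-u_t(T^{(j)},H^{(j)})|\le\eps_{j,t},\quad
|\bar v_{j,t}-H_t^{(j)}a_t^{(j)}|\le\eps_{j,t}.\label{eq:conc}
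\end{gather}
Inequality \eqref{eq:part} concerns sampling without replacement. For \eqref{eq:conc}, condition on the partition and on all data and randomization of the blocks before $j$. Then $T^{(j)}$ is a fixed rule, and the three statistics are averages of independent terms with ranges of length $1/d$, $1$ and $1$. Under the laws $P_{\tau_k}$, their means are the displayed centers. Model error moves each mean by at most $\gamma_t$ times the range.

By Hoeffding's inequality, each of the four bounds fails with probability at most $2^{j-J-3}\delta/\{t(t+1)\}$. So with probability at least $1-\delta$ they hold for all $j$ and $t$. We work on this event. With Lemma~\ref{lem:lip}, it gives
\begin{equation}\label{eq:real}
|\bar u_{j,t}-u_t(T^{(j)},H)|\le2\eps_{j,t},\qquad|\bar v_{j,t}-H_ta_t^{(j)}|\le2\eps_{j,t},
\end{equation}
and $|Y_{j-1,t}-H_ta_{t-1}^{(j-1)}|\le e_{j,t}$ for $j\ge1$.

By induction on $s$, the last bound yields $\hat H^{(j)}_s\ge H_s$ and $(\hat H_s^{(j)}-H_s)a_{s-1}^{(j-1)}\le2e_{j,s}$. Hence $a^{(j-1)}_{t-1}\max_{s\le t}|\hat H_s^{(j)}-H_s|\le2e_{j,t}$. Lemma~\ref{lem:lip} now shows that, for every greedy rule $T$,
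\begin{equation}\label{eq:transfer}
a_t(T)\le\frac{a^{(j-1)}_{t-1}}{1-\alpha}\quad\Longrightarrow\quad|D_t(T,\hat H^{(j)})-D_t(T,H)|\le\xi_{j,t}.
\end{equation}

\paragraph{Step 2: control of the FNP.}
After a failure the FNP of Algorithm~\ref{alg:main} is zero. Suppose that no block has failed through time $t$. By the cap and \eqref{eq:transfer}, $D_t(T^{(j)},H)\le2\xi_{j,t}-\eta_t$. Since $K_0=1$, \eqref{eq:real} gives
\[
B_t-\alpha|S_{t+1}|=(1-\alpha)|S_{t+1}|-N_t\le1+\sum_{j=1}^JK_j(2\xi_{j,t}-\eta_t+4\eps_{j,t})=0 .
\]
This proves (i).

\paragraph{Step 3: pre-change streams.}
Let $T'$ be as in (ii). By Lemma~\ref{lem:greedy}, we may assume that it is the greedy rule for $(H,-\eta,1)$. We show by induction on $j$ that block $j$ does not fail through time $t$, and that
\begin{equation}\label{eq:opt}
a^{(j)}_s\ge a_s(T'),\qquad s\le t.
\end{equation}
This is clear for $j=0$. If it holds for $j-1$, then $a_s(T')\le a_{s-1}^{(j-1)}$, so $T'$ respects the caps of block $j$. By \eqref{eq:transfer}, $D_s(T',\hat H^{(j)})\le\xi_{j,s}-\eta_s$, so it also respects the levels. Lemma~\ref{lem:greedy}, applied with $\hat H^{(j)}$, completes the induction. Now \eqref{eq:real} gives
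\[
N_t\ge KH_ta_t(T')-1-2\sum_{j\ge1}K_j\eps_{j,t}\ge KH_ta_t(T')-K\eta_t .
\]

\paragraph{Step 4: all streams.}
We claim that for $j\ge1$,
\[
u_t(T^{(j)},H)\ge\min\Big\{1,\frac{H_ta_t(T')}{1-\alpha}\Big\}-\frac{\eta_t}{1-\alpha}.
\]
If $a_t^{(j)}=1$, the left side is $1$. Otherwise, let $s\le t$ be the last time with $a_s^{(j)}<a^{(j)}_{s-1}$. Then $u_t(T^{(j)},H)=u_s(T^{(j)},H)$. Since $\Phi$ is continuous and $x$ is maximal, either the cap or the level is attained at time $s$.

If the cap is attained, then by \eqref{eq:opt},
\[
u_s\ge H_sa_s^{(j)}=H_sa_{s-1}^{(j-1)}/(1-\alpha)\ge H_ta_t(T')/(1-\alpha).
\]
If the level is attained, then $D_s(T^{(j)},H)\ge-\eta_s$ by \eqref{eq:transfer}. Hence
\[
(1-\alpha)u_s\ge H_sa_s^{(j)}-\eta_s\ge H_ta_t(T')-\eta_t .
\]
This proves the claim. Summing over blocks as in Step 3 proves (ii).\qed

\begin{remark}\label{rem:H}
The function $H$ enters the proof only through \eqref{eq:part}. So the proposition also holds if the $\tau_k$ are i.i.d.\ with survival function $H$. It holds as well if the streams are a uniformly random subset of a larger collection whose empirical survival function is $H$.
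\end{remark}

\subsection{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:bayes}}

If $\eta_t\le\zeta$, apply Proposition~\ref{prop:main} to the rule of Lemma~\ref{lem:slack} with $y=\eta_t$, and use \eqref{eq:eta}. If $\eta_t>\zeta$, then \eqref{eq:eta} shows that the error term in Theorem~\ref{thm:upper} exceeds $K$ for a suitable $C$. This proves the theorem.

For the corollary, let $H$ be the survival function of the prior. Let $T$ be the time at which $\mathbf A$ stops a uniformly chosen stream. The other streams act as independent randomization, so $T$ is a rule. The posterior constraint gives $\E B_s^{\mathbf A}\le\alpha\E|S^{\mathbf A}_{s+1}|$, that is, $D_s(T,H)\le0$ for all $s$. Hence $\E|S_{s+1}^{\mathbf A}|\le Ku_s^*(H)$. By Remark~\ref{rem:H}, Theorem~\ref{thm:upper} holds for this $H$. Its exceptional event costs at most $K\delta=1$ at each time. Summing over $s<t$ finishes the proof.\qed

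\section{Proof of Theorem~\ref{thm:oracle}}

\subsection{Supporting lemmas}

\begin{lemma}\label{lem:mult}
Assume A1 and $H_t\ge\rho$. There are a constant $M=M(p,q,\alpha,\rho)$ and numbers $\mu_1,\dots,\mu_t\in[0,M]$ with the following properties. Put $w_s=\kappa\mu_sH_s+H_t\ind(s=t)$ and
\[
Z(T)=\sum_{s=1}^t\ind(T>s)\big\{w_s-\min(\mu_sR_s,M)\big\}.
\]
Then (i) $\sum_sw_s\le M$; (ii) $E_\infty Z(T)\le v_t^*(H)$ for every rule; and (iii) $\sum_s\mu_s^{1/4}\le C$.
\end{lemma}

\begin{proof}
The vectors $(a_s,b_s)_{s\le t}$ of all rules form a convex set. The constraint $D_s\le0$ is equivalent to $\kappa H_sa_s-b_s\ge0$. By Lemma~\ref{lem:slack}, some rule has $\kappa H_sa_s-b_s\ge\zeta$ for all $s\le t$. In particular $\kappa v_t^*\ge\zeta$. By Lagrange duality under Slater's condition, there are $\mu_s\ge0$ such that, for every rule,
\begin{equation}\label{eq:lag}
H_ta_t+\sum_s\mu_s(\kappa H_sa_s-b_s)=E_\infty\sum_{s=1}^t\ind(T>s)(w_s-\mu_sR_s)\le v_t^* .
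\end{equation}
Inserting the strictly feasible rule gives $\sum_s\mu_s\le1/\zeta$. Take $M=1+(1+\kappa)/\zeta$. This proves (i).

Let $\sigma$ be the first $s\le t$ with $\mu_sR_s>M$, and $\sigma=\infty$ if there is none. By (i), $Z(T)\le Z(T\wedge\sigma)$. The truncation is inactive in $Z(T\wedge\sigma)$, so \eqref{eq:lag} gives (ii).

For (iii), let $T^*$ attain $v_t^*$. It is feasible, so it attains equality in \eqref{eq:lag}, and whenever $\mu_s>0$,
\[
b_s(T^*,H)=\kappa H_sa_s(T^*)\ge\kappa v_t^*\ge\zeta .
\]
Replacing $T^*$ by $T^*\wedge\sigma$ strictly increases the sum in \eqref{eq:lag} on $\{T^*>\sigma\}$. Hence $T^*\le\sigma$ almost surely, and $\mu_sR_s\le M$ on $\{T^*>s\}$.

Suppose that $\mu_s\ge M2^{-i}$ for an integer $i\ge0$. On $\{T^*>s\}$ we have $g_rL_{r,s}\le R_s\le2^i$, and hence $g_rL_{r,s}\le2^{i/2}\sqrt{L_{r,s}}$. We use this bound for $r<s-n$ and $E_\infty L_{r,s}=1$ for the other $r$. It gives, for every integer $n\ge1$,
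\[
\zeta\le E_\infty[R_s;T^*>s]\le\sum_{r=(s-n)^+}^{s-1}g_r+\frac{2^{i/2}\beta^n}{1-\beta}.
\]
Choose $n\le C(i+1)$ so that the last term is at most $\zeta/2$. Then the sum is at least $\zeta/2$. These sums add up to at most $n$ over all $s$. Therefore
\[
|\{s:\mu_s\ge M2^{-i}\}|\le2n/\zeta\le C(i+1),
\]
and summing over $i$ proves (iii).
\end{proof}

\begin{lemma}\label{lem:two}
Let $\chi\in\{0,1\}^{n+m}$ be uniform among the vectors with $n$ ones, where $n,m\ge1$. Given $\chi$, let $Y_1,\dots,Y_{n+m}$ be independent, with law $Q$ if $\chi_k=1$ and law $P$ otherwise. Let $l=dQ/dP$ and $W_k=nl(Y_k)/\{nl(Y_k)+m\}$. For any functions $f_k\in[0,f_{\max}]$ of all the observations,
\[
\E\Big|\sum_kf_k(\chi_k-W_k)\Big|\le3f_{\max}(nm)^{1/4}\big(\E_P\sqrt l\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $v=\E\sum_kW_k(1-W_k)=\E_P\{nml/(nl+m)\}\le\sqrt{nm}\,\E_P\sqrt l$. Given $\chi$, the sum $\sum_kW_k$ has independent terms and mean $\E_P[(nl+m)W]=n$. Its variance is at most $\E_P[nl(1-W)^2+mW^2]=v$.

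Given the observations, let $\chi'_k$ be independent Bernoulli$(W_k)$ variables. The posterior law of $\chi$ is the law of $\chi'$ conditioned on $\sum_k\chi_k'=n$.

The laws of $\chi'$ given the sums $j$ and $j+1$ can be coupled monotonically, a discrete case of Efron (1965). To see this, discard the coordinates with $W_k=0$. A sum of independent Bernoulli variables has a log-concave mass function, so the conditional probability of $\chi_1'=1$ is nondecreasing in $j$. Couple the first coordinates monotonically. The remaining sums are then equal, or differ by one in the same direction, and induction on the dimension applies.

We may thus couple $\chi$ and $\chi'$ so that $\sum_k|\chi_k-\chi_k'|=|\sum_k\chi_k'-n|$. The expectation in the lemma is then at most
\[
\E\Big|\sum_kf_k(\chi'_k-W_k)\Big|+f_{\max}\E\Big|\sum_k(\chi'_k-W_k)\Big|+f_{\max}\E\Big|\sum_kW_k-n\Big|\le3f_{\max}\sqrt v .\qedhere
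\]
\end{proof}

\subsection{Proof of the theorem}

We omit the superscript $\mathbf A$. Let $T_k=\sup\{s:k\in S_s\}$, $\NN=\{k:\tau_k\ge t\}$ and $m=|\NN|=KH_t$. Take $\mu_s$, $w_s$ and $M$ from Lemma~\ref{lem:mult}. Let $Z_k$ be the payoff $Z(T_k)$ computed from stream $k$.

\paragraph{Step 1: the payoff of the unchanged streams.}
We use the pathwise dual bound for optimal stopping (Rogers, 2002; Haugh and Kogan, 2004). Let $V_{t+1}=0$ and
\[
V_s(y)=\max\big\{0,\ w_s-\min(\mu_sy,M)+\E_pV_{s+1}((y+g_s)L)\big\}.
\]
By backward induction and Lemma~\ref{lem:mult}(ii), $E_\infty V_1(R_1)=\sup_TE_\infty Z(T)\le v_t^*$. Put $\Gamma_s=V_s(R_s)-E_\infty[V_s(R_s)\mid R_{s-1}]$. Then
\[
w_s-\min(\mu_sR_s,M)\le V_s(R_s)-V_{s+1}(R_{s+1})+\Gamma_{s+1}.
\]
Write $\Gamma_{k,s}$ for $\Gamma_s$ computed from stream $k$. Telescoping gives
\[
Z_k\le v_t^*+\sum_{s=1}^t\ind(k\in S_s)\Gamma_{k,s}.
\]
Under $P_\infty$, the process $V_s(R_s)+\sum_{r<s}w_r$ is a submartingale with values in $[0,M]$. Its second moment grows by at least $E_\infty\Gamma_s^2$ at step $s$, so $\sum_sE_\infty\Gamma_s^2\le M^2$. Given $\tau$, the variables $\ind(k\in S_s)\Gamma_{k,s}$ with $k\in\NN$ and $s\le t$ are centered and orthogonal, because $S_s$ is chosen before time $s$. Therefore
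\begin{equation}\label{eq:s1}
\E\Big(\frac1{H_t}\sum_{k\in\NN}Z_k-Kv_t^*\Big)^+\le\frac{M\sqrt K}\rho .
\end{equation}

\paragraph{Step 2: the pre-change streams at time $s\le t$.}
Condition on $(\tau_k\wedge s)_k$, the data through time $s$ and the seed. Then $S_{s+1}$ is fixed, and $\NN$ is a uniform subset of size $m$ of $\{k:\tau_k\ge s\}$. So $|\NN\cap S_{s+1}|$ is hypergeometric, with mean $N_sH_t/H_s$ and variance at most $K$. Hence
\begin{equation}\label{eq:s2}
\E\Big|N_s-\frac{H_s}{H_t}|\NN\cap S_{s+1}|\Big|\le\frac{\sqrt K}\rho .
\end{equation}

\paragraph{Step 3: the post-change streams at time $s\le t$.}
We show that for every $\Lambda\ge1$,
\begin{equation}\label{eq:s3}
\E\Big(\frac1{H_t}\sum_{k\in\NN\cap S_{s+1}}\min(R_{k,s},\Lambda)-B_s\Big)^+\le C\Lambda^{3/4}\sqrt K .
\end{equation}
The left side is at most $K$, since $E_\infty R_s\le1$. So we may assume $\Lambda\le K$. Put
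\[
\theta_k=\ind(k\in S_{s+1})\min(1,\Lambda/R_{k,s}).
\]

Fix $r<s$ with $g_r>0$. Split the $Kg_r$ streams with $\tau_k=r$ uniformly at random into $G=\min\{Kg_r,\lceil\Lambda\rceil\}$ groups whose sizes differ by at most one. Let $A$ be one group and $n$ its size. Then $n\le2Kg_r/G$ and $n\le2K/\Lambda$.

Condition on the set $A\cup\NN$, on the change points and data outside it, and on the seed. Then $A$ is a uniform subset of size $n$ of $A\cup\NN$. Lemma~\ref{lem:two} applies to the paths through time $s$, with $Q=P_r$, $P=P_\infty$ and $l=L_{r,s}$. Write $l_k$ for the value of $L_{r,s}$ in stream $k$, and take
\[
f_k=\frac{\theta_k}{1-W_k}=\theta_k\Big(1+\frac{nl_k}m\Big).
\]
Since $R_{k,s}\ge g_rl_k$, we have $\theta_kl_k\le\Lambda/g_r$. With $G\le2\Lambda$, this gives $f_k\le1+2\Lambda/(\rho G)\le4\Lambda/(\rho G)$. The lemma yields
\[
\E\Big|\sum_{k\in A}\theta_k-\frac nm\sum_{k\in\NN}\theta_kl_k\Big|\le\frac{12\Lambda}{\rho G}\Big(\frac{2K^2}\Lambda\Big)^{1/4}\beta^{(s-r)/2}.
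\]
Sum over the $G$ groups and over $r<s$, and use $Kg_r/m=g_r/H_t$. We obtain
\[
\E\Big|\sum_{k:\tau_k<s}\theta_k-\frac1{H_t}\sum_{k\in\NN}\theta_kR_{k,s}\Big|\le C\Lambda^{3/4}\sqrt K .
\]
The first sum is at most $B_s$, and $\theta_kR_{k,s}=\ind(k\in S_{s+1})\min(R_{k,s},\Lambda)$. This proves \eqref{eq:s3}.

\paragraph{Step 4: combining the bounds.}
On $\mathcal E_t$ we have $B_s\le\kappa N_s$ for all $s\le t$. Hence
\[
N_t\le|\NN\cap S_{t+1}|+\sum_{s:\mu_s>0}\mu_s(\kappa N_s-B_s).
\]
Replace $N_s$ by its approximation in \eqref{eq:s2}, and $B_s$ by its approximation in \eqref{eq:s3} with $\Lambda=M/\mu_s$. The right side becomes exactly $H_t^{-1}\sum_{k\in\NN}Z_k$. By \eqref{eq:s1} and Lemma~\ref{lem:mult}(iii),
\[
\E\big[(N_t-Kv_t^*)^+;\mathcal E_t\big]\le C\sqrt K\Big(1+\sum_s\mu_s+\sum_s\mu_s^{1/4}\Big)\le C\sqrt K .
\]
Finally, $|S_{t+1}|\le\min\{K,N_t/(1-\alpha)\}$ on $\mathcal E_t$. This gives the bound for $|S_{t+1}|$.\qed

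\section{Proof of Theorem~\ref{thm:lower}}

Write $\PP^0$ for the law under the stated configuration. Let $m=K-\lfloor\alpha K\rfloor$, $\nu=\E_p(L-1)^2$ and $\theta\in(0,1]$. Define $\PP^s$ by giving each of the $m$ unchanged streams the change point $s-1$, independently with probability $\theta$. The laws $\PP^s$ and $\PP^0$ agree through time $s-1$. Their likelihood ratio through time $s$ has second moment $(1+\theta^2\nu)^m\le e^{m\theta^2\nu}$ under $\PP^0$.

Let $\sigma$ be the first $s$ with $K-|S_{s+1}|\ge m\theta/2$. Under $\PP^s$, the inequality $\FNP_{s+1}\le\alpha$ implies $B_s\le\lfloor\alpha K\rfloor$. It therefore forces $K-|S_{s+1}|$ to be at least the number of added changes. Since $\PP^s$ is a mixture over configurations, Chebyshev's inequality gives
\begin{equation}\label{eq:forced}
\PP^s(\sigma>s)\le\delta+4/(m\theta).
\end{equation}

Suppose that $t\ge(2/\epsilon)^4$. Take $\theta=\min\{1,\sqrt{\log t/(2m\nu)}\}$, and choose $s\le t$ with $\PP^0(\sigma=s)\le1/t$. By the Cauchy--Schwarz inequality, $\PP^s(\sigma=s)\le t^{-1/4}\le\epsilon/2$. Hence
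\[
\PP^0(\sigma>t)\le\PP^0(\sigma\ge s)=\PP^s(\sigma\ge s)\le\delta+4/(m\theta)+\epsilon/2 .
\]
For smaller $t$, take $s=1$ and $\theta=\epsilon/(2\sqrt{m\nu})$. The laws of the data at time $1$ are then within total variation distance $\epsilon/2$, and \eqref{eq:forced} gives the same bound.

In both cases, for large $K$, we have $4/(m\theta)\le\epsilon/2$ and $m\theta/2\ge c\min\{K,\sqrt{K\log(t+1)}\}$.\qed

\section{Proof of Theorem~\ref{thm:unknown} and Corollary~\ref{cor:np}}

\subsection{A supporting lemma}

A small error in $q$ accumulates over a long post-change period. We avoid this by replacing the data of a stream with simulated data once it has clearly changed.

\begin{lemma}\label{lem:conv}
Assume A2, and let $q'\in\mathcal Q$ and $z\in(0,1]$. There is a randomized non-anticipating transformation of a stream, depending only on $(p,q',z)$, with the following property. Suppose that the input has change point $r\le\infty$ and post-change density $q$, where $h(q,q')\le z$. Then for every $t$, the first $t$ outputs are within total variation distance
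\[
C_2z\sqrt{\log\{(t+1)/z\}}
\]
of a stream with change point $r$ and post-change density $q'$. The constant $C_2$ depends only on $c_0$.
\end{lemma}

\begin{proof}
By A2, the total variation distance between $p$ and $q'$ is at least $c_0/2$. So $\beta'=\int\sqrt{pq'}\le(1-c_0^2/4)^{1/2}$. Let $\pi_i=1/\{(i+1)(i+2)\}$, and define $L'_{i,s}$ as in \eqref{eq:R} with $q'$ in place of $q$. Copy the input up to and including the first time $\sigma$ at which $\sum_{i<\sigma}\pi_iL'_{i,\sigma}\ge1/z$. Afterwards, output independent draws from $q'$.

Before the change, $\sum_{i<s}\pi_iL'_{i,s}+\sum_{i\ge s}\pi_i$ is a nonnegative martingale with mean one. So the switch occurs by time $r$ with probability at most $z$. This settles the case $r\ge t$.

Let $r<t$. Choose an integer $w\le C\log\{(t+1)/z\}$ with $(\beta')^w\le z\sqrt{z\pi_r}$. If the input has post-change density $q'$, Markov's inequality applied to $(L'_{r,r+w})^{-1/2}$ gives
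\[
\PP(\sigma>r+w)\le\PP(\pi_rL'_{r,r+w}<1/z)\le(\beta')^w/\sqrt{z\pi_r}\le z .
\]
The laws of the first $r+w$ inputs under $q$ and $q'$ are within total variation distance $z\sqrt w$.

We now modify the output law in three steps.
\begin{enumerate}
\item Force the switch at time $r+w$ at the latest. This costs at most $z+z\sqrt w$.
\item Replace $q$ by $q'$ in the input. This costs at most $z\sqrt w$.
\item Postpone any switch before time $r$ to time $r$. This costs at most $z$.
\end{enumerate}
The result has exactly the target law, and the total cost is at most $2z+2z\sqrt w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unknown}}

\paragraph{The procedure.}
Let $c_1=c_1(\alpha,\delta,c_0)$ be small. Let $t_K$ be the largest $t\ge1$ with $r_{K,t}\le c_1$, or $0$ if there is none. Put $S_{t+1}=\emptyset$ for $t>t_K$. The claims are trivial at those times. We may thus assume $t_K\ge1$. Then $\log2\le\log(t_K+1)\le c_1^2K$, and in particular $K$ is large.

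We use sample splitting in the manner of Schick (1986). Split the streams at random into two halves. Split each half into a \emph{watching} quarter and an \emph{estimating} quarter, with sizes as equal as possible. For the analysis, the following quantities are defined from the uncensored data.

For half $i$, let $\sigma_i$ be the first $t\le t_K$ at which the average of $\phi(X_{k,t})$ over the watching quarter has norm at least $c_0\alpha/4$. Let $\sigma_i=\infty$ if there is no such time. Let $\hat{\mathbf e}_i$ be the direction of the average of $\phi(X_{k,\sigma_i})$ over the estimating quarter. Choose $\hat q_i\in\mathcal Q$ to minimize $\|\mathbf e(\hat q_i)-\hat{\mathbf e}_i\|$ to within $K^{-1/2}$. The choice can be made measurably from a countable subset with dense directions. If $\hat{\mathbf e}_i$ is undefined, take a fixed member of $\mathcal Q$.

Let $\sigma=\max(\sigma_1,\sigma_2)$. At times $t<\sigma$ with $t\le t_K$, keep all streams. At time $\sigma$, all past data are therefore available. In each half, transform the streams from time $1$ onward by Lemma~\ref{lem:conv}, with $z=h_K$ and with the estimate $\hat q$ of the \emph{other} half as target. Run Algorithm~\ref{alg:main} on the transformed half from time $1$, with densities $(p,\hat q)$, error probability $\delta/4$ and $\gamma_t=C_2r_{K,t}$. For $\sigma\le t\le t_K$, let $S_{t+1}$ be the union of the two active sets.

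\paragraph{The estimates.}
Let $\eps=c_0\alpha/16$. Consider the event that the following hold for all $t\le t_K$. The post-change fraction in each quarter is within $\eps$ of $1-H_t$. Each watching average is within $\eps$ of its mean given the split, which is the post-change fraction of that quarter times $\E_q\phi$.

The norm of a centered average of $n$ independent vectors from the unit ball has mean at most $n^{-1/2}$. By Hoeffding's inequality and the bounded differences inequality, the event fails with probability at most $Ct_Ke^{-cK}$. This is at most $\delta/4$ if $c_1$ is small.

On this event, both watching averages have norm at least $c_0\alpha/4$ whenever $1-H_t\ge\alpha/2$. So $1-H_t<\alpha/2$ for all $t<\sigma$ with $t\le t_K$. All streams are kept at those times, and the claims hold. Moreover, if $\sigma_i<\infty$, the post-change fraction in the estimating quarter at time $\sigma_i$ is at least $c_0\alpha/4-3\eps=\eps$.

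Given the split, that quarter is independent of $\sigma_i$. By Chebyshev's inequality, outside an event of probability $\delta/8$, its average is within $C/\sqrt{\delta K}$ of its mean. This mean has direction $\mathbf e(q)$ and norm at least $\eps c_0$. Hence $\|\mathbf e(\hat q_i)-\mathbf e(q)\|\le C_1K^{-1/2}$, and $h(\hat q_i,q)\le h_K$ by A2. Here $h_K<1$, because $t_K\ge1$ and $c_1$ is small. The exceptional events so far have total probability at most $\delta/2$.

\paragraph{The two runs.}
Condition on the split and on the data of the other half, and suppose that $h(\hat q,q)\le h_K$. The transformed streams are independent and satisfy the total variation condition of Proposition~\ref{prop:main} for $(p,\hat q)$. This is all that \eqref{eq:conc} requires, while \eqref{eq:part} concerns only the random partitions. By Remark~\ref{rem:H}, the conclusions of the proposition hold in both halves, with the function $H$ of all $K$ streams, outside a further event of probability $\delta/2$. The FNP is at most $\alpha$ in each half, and hence in their union. By \eqref{eq:eta} and $d\ge c_0/2$, each half has $\eta_t\le Cr_{K,t}$.

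Assume A1 and $H_t\ge\rho$. We may suppose that $y=\eta_t+\gamma_t\le\zeta$, since otherwise the bounds are trivial. Let $T$ be the rule of Lemma~\ref{lem:slack} for the true $q$ and this $y$. Let $T'$ be the rule that first transforms its input by Lemma~\ref{lem:conv}, with target $q$ and $z=h_K$, and then applies $T$.

For every $r$ and $s\le t$, the probability $P_r(T'>s)$ under $\hat q$ is within $\gamma_t$ of $P_r(T>s)$ under $q$. Thus, in the model $(p,\hat q)$,
\[
D_s(T',H)\le-\eta_t\quad(s\le t),\qquad H_ta_t(T')\ge v_t^*(H)-y/\zeta-\gamma_t,
\]
where $v_t^*$ refers to the true $q$. Apply Proposition~\ref{prop:main}(ii) to $T'$ in each half and add the results.\qed

\subsection{Proof of Corollary~\ref{cor:np}}

Assume (b). Let $(A_i)_{i\ge1}$ be a countable algebra that generates the Borel sets, and put $\phi=\big(2^{-i}(\ind_{A_i}-\int_{A_i}p)\big)_{i\ge1}\in\ell^2$. The map $q\mapsto\E_q\phi$ is continuous in $h$, and it is linear and injective in $q-p$. By compactness, its norm is bounded away from zero on $\mathcal Q$. By (b), the continuous map $\mathbf e$ is injective on the compact set $\mathcal Q$, so its inverse is uniformly continuous. Thus A2 holds with $\omega(0+)=0$, and $r_{K,t}\to0$ for each $t$. Theorem~\ref{thm:unknown} gives (a), since $u_t^*\le\rho/(1-\alpha)$ when $H_t<\rho$ and $\rho$ is arbitrary.

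If (b) fails, we may take $q'-p=c(q-p)$ with $0<c<1$. Choose $w$ with $\alpha c<w<\min(\alpha,c)$, and consider two models. In the first, each stream independently changes to $q$ at time $0$ with probability $w$. In the second, it changes to $q'$ at time $0$ with probability $w/c$. Other streams never change. The data at time $1$ have the same law in both models.

Validity in the second model forces the procedure to deactivate at least $(w/c-\alpha)K/2$ streams at time $1$, with probability at least $1-\delta-o(1)$. It must do the same in the first model, where $u_1^*(H)=1$ with probability tending to one. As $\delta<1/2$, this contradicts (a).\qed

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Chan, H. P. (2017). Optimal sequential detection in multi-stream data. \emph{Ann. Statist.} 45, 2736--2763.
\item Chen, J., Zhang, W. and Poor, H. V. (2020). A false discovery rate oriented approach to parallel sequential change detection problems. \emph{IEEE Trans. Signal Process.} 68, 1823--1836.
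\item Chen, Y., Lee, Y.-H. and Li, X. (2022). Item pool quality control in educational testing: change point model, compound risk, and sequential detection. \emph{J. Educ. Behav. Stat.} 47. arXiv:2008.10104.
\item Chen, Y. and Li, X. (2023). Compound sequential change-point detection in parallel data streams. \emph{Statist. Sinica} 33. arXiv:1909.05903.
\item Dandapanthula, S. and Ramdas, A. (2025). Multiple testing in multi-stream sequential change detection. arXiv:2501.04130.
\item Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} 36, 272--279.
\item Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.} 32, 1035--1061.
\item Greenshtein, E. and Ritov, Y. (2009). Asymptotic efficiency of simple decisions for the compound decision problem. arXiv:0802.1319.
\item Halme, T. and Koivunen, V. (2026). Multi-stream quickest change detection: foundations and recent advances. arXiv:2604.18008.
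\item Hannan, J. F. and Robbins, H. (1955). Asymptotic solutions of the compound decision problem for two completely specified distributions. \emph{Ann. Math. Statist.} 26, 37--51.
\item Haugh, M. B. and Kogan, L. (2004). Pricing American options: a duality approach. \emph{Oper. Res.} 52, 258--270.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.
\item Lai, T. L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. \emph{Adv. in Appl. Math.} 6, 4--22.
\item Liang, Y. and Han, Y. (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
\item Lorden, G. (1971). Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} 42, 1897--1908.
\item Lu, Z., Chen, Y. and Li, X. (2022). Optimal parallel sequential change detection under generalized performance measures. \emph{IEEE Trans. Signal Process.} 70. arXiv:2206.08435.
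\item Mei, Y. (2010). Efficient scalable schemes for monitoring a large number of data streams. \emph{Biometrika} 97, 419--433.
\item Page, E. S. (1954). Continuous inspection schemes. \emph{Biometrika} 41, 100--115.
\item Robbins, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}
\item Rogers, L. C. G. (2002). Monte Carlo valuation of American options. \emph{Math. Finance} 12, 271--286.
\item Samuel, E. (1963). Asymptotic solutions of the sequential compound decision problem. \emph{Ann. Math. Statist.} 34, 1079--1094.
\item Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. \emph{Ann. Statist.} 14, 1139--1151.
\item Shiryaev, A. N. (1963). On optimum methods in quickest detection problems. \emph{Theory Probab. Appl.} 8, 22--46.
\item Van Ryzin, J. (1966). The sequential compound decision problem with $m\times n$ finite loss matrix. \emph{Ann. Math. Statist.} 37, 954--975.
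\item Xie, Y. and Siegmund, D. (2013). Sequential multi-sensor change-point detection. \emph{Ann. Statist.} 41, 670--692.
\end{list}

\end{document}
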